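\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremM}{Theorem}
\renewcommand{\theTheoremM}{\Alph{TheoremM}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\begin{document}

\title{Gamma-effectiveness and a lower bound theorem for flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\gamma$-numbers of flag spheres are nonnegative by a recent theorem of Choi. For other manifolds one expects lower bounds that grow with the topology. Bibby, Odesky, Wang, Wang, Zhang and Zheng conjectured that every flag $3$-manifold satisfies $\gamma_2\ge16\beta_1$.

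We prove this conjecture over every field. We extend it to all dimensions and, for mod $2$ Betti numbers, to all $\gamma$-numbers up to the middle one. These inequalities are the trivial-group case of an equivariant statement: for a finite regular cover of a flag manifold, the equivariant $\gamma$-numbers are actual characters after a correction by homology. The nontrivial characters give further bounds. For instance, a flag $3$-manifold with $n$ nontrivial prime summands has $\gamma_2\ge16n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of faces that the topology of a manifold forces on its flag triangulations. We also study $\gamma$-effectiveness, the equivariant form of $\gamma$-nonnegativity that D'Al\`i and Higashitani established for order polytopes \cite{DH}. We begin with the necessary terminology.

\subsection{Gamma-numbers, flag manifolds, and their equivariant counterparts}

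Let $K$ be a finite simplicial complex of dimension $d-1$, with vertex set $V$ and with $f_i$ faces of dimension $i$. The empty set counts as a face. The complex is \emph{flag} if every clique of its graph is a face.

Let $\FF$ be a field. We call $K$ an \emph{$\FF$-homology manifold} if the link of each nonempty face $\tau$ has the $\FF$-homology of a sphere of dimension $d-1-|\tau|$. It is an \emph{$\FF$-homology sphere} if this also holds for $\tau=\emptyset$. A triangulated closed manifold, orientable or not, is a homology manifold over every field. We write $\beta_i$ and $\tilde\beta_i$ for ordinary and reduced Betti numbers.

The \emph{$\gamma$-numbers} of $K$ are defined by the power series identity
\begin{equation}\label{eq:gamma}
\frac{1}{(1+t)^d}\sum_{\sigma\in K}t^{|\sigma|}(1-t)^{d-|\sigma|}=\sum_{k\ge0}\gamma_k(K)\,x^k,\qquad x=\frac{t}{(1+t)^2}.
\end{equation}
For a sphere they are the usual coefficients of the $h$-polynomial in the basis $t^k(1+t)^{d-2k}$. In general,
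\[\gamma_1=f_0-2d,\qquad \gamma_2=f_1-(2d-3)f_0+2d(d-2).\]
The empty face contributes $(1-4x)^{d/2}=\sum_k(-1)^kc_kx^k$ to \eqref{eq:gamma}, where
\[c_k:=4^k\binom{d/2}{k}.\]
The $c_k$ are integers, they are positive for $k\le d/2$, and $c_2=2d(d-2)$.

Gal \cite{Gal} conjectured that flag homology spheres have nonnegative $\gamma$-numbers. The case $d=4$ is a theorem of Davis and Okun \cite{DO}. The general case was settled in December 2026.

\begin{Theorem}[{Choi \cite[Theorem 1.2]{Choi}}]\label{thm:choi}
If $K$ is a flag $\FF_2$-homology sphere, then $\gamma_k(K)\ge0$ for all $k$.
\end{Theorem}

Without flagness, the passage from spheres to manifolds is well understood. The classical inequality $g_2\ge0$ becomes $g_2\ge\binom{d+1}{2}\beta_1$; see Walkup \cite{Wal} and Novik--Swartz \cite{NS}, and see \cite{MN} for the higher $g$-numbers. A flag counterpart was proposed on the basis of computer experiments. To our knowledge it has remained open.

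\begin{Conjecture}[Bibby, Odesky, Wang, Wang, Zhang and Zheng \cite{B+}]\label{conj}
For every connected flag $3$-manifold $K$ and every field $\FF$,
\[\gamma_2(K)=f_1-5f_0+16\ge16\,\beta_1(K;\FF).\]
\end{Conjecture}

It is shown in \cite{B+} that equality is attained for every value of $\beta_1$.

We now bring in a group. Let $\widetilde K\to K$ be a regular covering with finite deck group $G$. In \eqref{eq:gamma} for $\widetilde K$, replace the number of faces of each dimension by the permutation character of $G$ on those faces. This defines virtual characters $\bg_k(\widetilde K)$. A virtual character is \emph{effective} if every irreducible complex character has nonnegative multiplicity in it.

\subsection{Main results}

Our first result contains Conjecture \ref{conj} as the case $d=4$, $k=2$.

\begin{TheoremM}[see Corollary \ref{cor:betti}]\label{thm:A}
Let $K$ be a flag $\FF$-homology manifold of dimension $d-1$, and let $1\le k\le d/2$. If $k\le2$ or $\FF=\FF_2$, then
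\[\gamma_k(K)\ \ge\ c_k\sum_{i=0}^{k-1}(-1)^{k-1-i}\tilde\beta_i(K;\FF).\]
In particular, if $K$ is connected and $d\ge4$, then $\gamma_2(K)\ge2d(d-2)\beta_1(K;\FF)$ over every field.
\end{TheoremM}

For each $d\ge4$ there is a flag triangulation of $S^{d-2}\times S^1$ that attains equality for all $2\le k\le d/2$. We make no claim for $k\ge3$ in odd characteristic.

Our second result is the equivariant form of the first.

\begin{TheoremM}[see Theorem \ref{thm:effective}]\label{thm:B}
Let $K$ be a flag $\FF_2$-homology manifold of dimension $d-1$, and let $\widetilde K\to K$ be a regular covering with finite deck group $G$. For $1\le k\le d/2$, the virtual character
\[\bg_k(\widetilde K)-c_k\sum_{i=0}^{k-1}(-1)^{k-1-i}\,[\widetilde H_i(\widetilde K;\QQ)]\]
is effective.
\end{TheoremM}

The nontrivial characters detect topology that Betti numbers miss. They show that every flag triangulation of a closed connected $3$-manifold other than $S^3$ has $\gamma_2\ge16$. More generally, $n$ nontrivial prime summands force $\gamma_2\ge16n$ (Corollary \ref{cor:free}).

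The plan of the proof loosely resembles that of \cite{DH}, which builds on Br\"and\'en \cite{Bra}. There, an equivariant $h^*$-polynomial is cut into pieces that the group permutes. Each piece is a product of contributions from cubes, and the pieces are shifted so that they share a center of symmetry.

Our pieces are indexed by faces instead of saturations of a poset. Each is the product of a $k$-dimensional cube of linear maps and a complex attached to a link. The cubes are sized so that no piece belonging to a nonempty face has cohomology below the common degree $k$. The empty face is the only one with a nontrivial stabilizer, and its piece produces the homological correction.

Two ingredients come from earlier work. The cubes imitate the sheaves on products of projective lines used by Eisenbud and Schreyer \cite{ES}. The complexes attached to links compute $\ell^2$-cohomology of right-angled Coxeter groups, as in \cite{DO}, and Choi deduces Theorem \ref{thm:choi} from its vanishing on all links. For $k\ge3$ we rely on his vanishing theorem, so our results for spheres are not new. For $k\le2$, and hence for Conjecture \ref{conj}, we use Agol's virtual fibering theorem \cite{Agol} instead.

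\subsection{Structure of this paper}

Section \ref{sec:sheaves} decomposes $\gamma_k$ into pieces and proves an inequality for sheaves on an arbitrary simplicial complex. Section \ref{sec:coxeter} constructs sheaves on flag manifolds that satisfy its hypothesis. Section \ref{sec:main} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:example} works out an example.

\section{Sheaves on simplicial complexes and their $\gamma$-numbers}\label{sec:sheaves}

In this section $K$ is any complex of dimension $d-1$, and $D$ is a division ring with a central subfield $\FF$. Dimensions are taken over $D$ and tensor products over $\FF$. We order $V$. For $U\subseteq V$, we write $e_U$ for the corresponding monomial in the exterior algebra on the symbols $e_v$, $v\in V$.

\subsection{Notation and first notions}

\begin{Definition}
A \emph{sheaf} $N$ on $K$ consists of finite-dimensional right $D$-spaces $N_\sigma$ for $\sigma\subseteq V$, with $N_\sigma=0$ for $\sigma\notin K$, and linear maps $N_\sigma\to N_{\sigma'}$ for $\sigma\subseteq\sigma'$. These maps are written $n\mapsto n|_{\sigma'}$. They are compatible with composition and are the identity when $\sigma=\sigma'$.
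\end{Definition}

For $\tau\in K$ define a cochain complex by
\[C^i(\tau;N)=\bigoplus_{\substack{U\subseteq V\setminus\tau\\|U|=i}}N_{\tau\cup U}\,e_U,\qquad \delta(ne_U)=\sum_{v\notin\tau\cup U}n|_{\tau\cup U\cup v}\;e_v\wedge e_U.\]
Write $H^i(\tau;N)$ for its cohomology and $\chi(\tau;N)$ for its Euler characteristic. Define numbers $\gamma_k(N)$ by
\begin{equation}\label{eq:gammaN}
\frac{1}{(1+t)^d}\sum_{\sigma\in K}(\dim N_\sigma)\,(2t)^{|\sigma|}(1-t)^{d-|\sigma|}=\sum_{k\ge0}\gamma_k(N)\,x^k.
\end{equation}

\begin{Lemma}\label{lem:numerical}
One has
\[\gamma_k(N)=(-4)^k\sum_{\tau\in K}\binom{(d-|\tau|)/2}{k}\chi(\tau;N).\]
\end{Lemma}

\begin{proof}
Put $u=(1-t)/(1+t)$. Then $u=(1-4x)^{1/2}$ and $u^{-1}-1=2t/(1-t)$. The left side of \eqref{eq:gammaN} therefore equals
\[u^d\sum_\sigma(\dim N_\sigma)(u^{-1}-1)^{|\sigma|}=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma|-|\tau|}(\dim N_\sigma)\,u^{d-|\tau|}=\sum_\tau\chi(\tau;N)\,u^{d-|\tau|}.\]
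Now take the coefficient of $x^k$.
\end{proof}

\subsection{A resolution indexed by faces}

For $\tau\in K$, let $I_\tau$ take the value $\FF$ on the subsets of $\tau$, with identity maps, and the value $0$ elsewhere. If $E$ is a finite-dimensional $D$-space, then $I_\tau\otimes E$ is a sheaf. For $v\in\tau$ there is a projection $I_\tau\to I_{\tau\setminus v}$. Put
\[\cI^i=\bigoplus_{\tau\in K}I_\tau\otimes C^i(\tau;N).\]

We give $\cI$ the differential $\delta-\partial$. The map $\partial$ sends the element $ne_U$ of the summand $\tau$ to the sum, over $v\in\tau$, of the elements $n\,e_v\wedge e_U$ of the summands $\tau\setminus v$. On the first factor it acts by the projections above. The operations attached to distinct vertices commute, while the $e_v$ anticommute and square to zero. Hence $(\delta-\partial)^2=0$.

\begin{Lemma}\label{lem:resolution}
The map $N\to\cI^0$ that sends $n\in N_\rho$ to $(n|_\tau)_{\tau\supseteq\rho}$ makes $\cI$ a resolution of $N$.
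\end{Lemma}

\begin{proof}
This is a map of sheaves, and its image is killed by $\delta-\partial$. The value of $\cI$ at $\rho$ has one summand $N_\sigma$ for each pair $\tau,\sigma$ with $\rho\subseteq\tau\subseteq\sigma$, where $\sigma=\tau\cup U$.

Filter this complex by $|\sigma|$. The piece belonging to $\sigma$ is $N_\sigma$ tensored with the exterior algebra on $\sigma\setminus\rho$. Its differential is multiplication by $-\sum_{v\in\sigma\setminus\rho}e_v$, so it is exact unless $\sigma=\rho$. Thus the projection onto the summand $\tau=\sigma=\rho$ is a quasi-isomorphism. Our map is a section of this projection.
\end{proof}

\subsection{The decomposition into cubes}

\begin{Theorem}\label{thm:sheaf}
Let $1\le k\le d/2$. Suppose that
\begin{equation}\label{eq:hyp}
H^i(\tau;N)=0\quad\text{for all }\emptyset\ne\tau\in K\text{ and all }i<\min\Big(k,\frac{d-|\tau|}{2}\Big).
\end{equation}
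Then
\[\gamma_k(N)\ \ge\ c_k\sum_{i=0}^k(-1)^{k-i}\dim H^i(\emptyset;N).\]
\end{Theorem}

\begin{proof}
Let $z$ be a central indeterminate. Extending scalars from $D$ to the division ring $D(z)$ changes no dimension in the statement. We may therefore assume that $\FF$ is infinite.

Choose distinct elements $\alpha_v\in\FF$ for $v\in V$. For $s\in[k]=\{1,\dots,k\}$, let $\Theta_s$ be the space of polynomials in one variable over $\FF$ of degree less than $d-2s+2$. By Lagrange interpolation, evaluation at the points $\alpha_v$, $v\in\tau$, is a map $\Theta_s\to\FF^\tau$ of maximal rank.

\emph{Step 1: an exact functor.} For a sheaf $N'$ and $0\le j\le k$, put
\[\cT^j(N')=\bigoplus_{\substack{J\subseteq[k]\\|J|=j}}\ \bigoplus_{f\colon J\to V}\Big(\bigotimes_{s\notin J}\Theta_s\Big)\otimes N'_{f(J)}.\]
The maps $f$ need not be injective. The differential has one component for each $s\notin J$ and each $v\in V$. That component does the following:
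\begin{itemize}
\item it extends $f$ by $s\mapsto v$;
\item it evaluates the factor $\Theta_s$ at $\alpha_v$;
\item it applies the map $N'_{f(J)}\to N'_{f(J)\cup v}$;
\item it multiplies by $(-1)^{|\{s'\in J:\,s'<s\}|}$.
\end{itemize}
Without their signs these operations commute, so $\cT(N')$ is a complex.

Each $\cT^j$ is an exact functor. By Lemma \ref{lem:resolution}, $\cT(N)$ is therefore quasi-isomorphic to the total complex $\cT(\cI)$.

\emph{Step 2: the pieces.} The summands of $\cI$ with $|\tau|\le q$ form a subcomplex for each $q$. This filters $\cT(\cI)$, with one piece $\cT(I_\tau)\otimes C(\tau;N)$ for each face $\tau$. Directly from the definition,
\begin{equation}\label{eq:cube}
\cT(I_\tau)=\bigotimes_{s=1}^k\,[\,\Theta_s\to\FF^\tau\,],
\end{equation}
where each factor lies in degrees $0$ and $1$.

Put $m=d-|\tau|$. Then $\dim_\FF\Theta_s-|\tau|=m-2(s-1)$, so \eqref{eq:cube} has Euler characteristic $2^kk!\binom{m/2}{k}$. Lemma \ref{lem:numerical} gives
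\begin{equation}\label{eq:euler}
(-1)^k\chi(\cT(N))=\frac{2^kk!}{4^k}\,\gamma_k(N).
\end{equation}

\emph{Step 3: nonempty faces.} We claim that the piece of a face $\tau\ne\emptyset$ has no cohomology in degrees below $k$.

If $m$ is even and $m<2k$, then the factor $s=m/2+1$ of \eqref{eq:cube} is an isomorphism, and the piece is exact. In all other cases put $\ell=\min(k,\lceil m/2\rceil)$. The factors with $s\le \ell$ are surjective, and those with $s>\ell$ are injective. Hence \eqref{eq:cube} has cohomology only in degree $k-\ell$. By \eqref{eq:hyp}, the complex $C(\tau;N)$ has no cohomology in degrees below $\ell$. The claim follows from the K\"unneth formula.

\emph{Step 4: the empty face.} The piece of $\emptyset$ is a subcomplex of $\cT(\cI)$. It is a direct sum of
\[P=\prod_{s=1}^k(d-2s+2)=\frac{2^kk!}{4^k}\,c_k\]
copies of $C(\emptyset;N)$. By Step 3, the quotient has no cohomology in degrees below $k$. The long exact sequence shows that
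\[\dim H^i(\cT(N))=P\dim H^i(\emptyset;N)\qquad(i<k)\]
and that $\dim H^k(\cT(N))\ge P\dim H^k(\emptyset;N)$. Since $\cT(N)$ vanishes in degrees above $k$, we obtain
\[(-1)^k\chi(\cT(N))\ge P\sum_{i=0}^k(-1)^{k-i}\dim H^i(\emptyset;N).\]
Comparing with \eqref{eq:euler} completes the proof.
\end{proof}

\section{Sheaves from right-angled Coxeter groups}\label{sec:coxeter}

From now on $K$ is flag and $\FF$ is a prime field.

\subsection{Background on Coxeter groups and division rings}

The group $W_K$ has one generator $s_v$ for each vertex. Its relations are $s_v^2=1$ and, for each edge $vw$, $s_vs_w=s_ws_v$. If $L$ is an induced subcomplex, then $W_L$ is a subgroup of $W_K$. This applies to faces, and by flagness also to links and closed stars.

The commutator subgroup $\Pi_K$ has index $2^{|V|}$ and acts freely on the Davis complex $\Sigma_K$. The quotient $X_K=\Sigma_K/\Pi_K$ is a finite aspherical cube complex. It is a closed $d$-manifold when $K$ is a PL sphere. See \cite{Davis}.

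We use three known facts. The first two are collected in \cite[Sections 2--4]{Choi}.
\begin{enumerate}
\item[(F1)] The group $\Pi_K$ is residually torsion-free nilpotent, and $\FF\Pi_K$ embeds in a \emph{Hughes-free} division ring $D_K$, which is unique \cite{Hughes,JZ}. In particular, automorphisms of $\Pi_K$ extend to $D_K$. The division subring generated by the group algebra of a subgroup is the Hughes-free division ring of that subgroup.
\item[(F2)] If $K$ is an $\FF_2$-homology sphere of dimension $d-1$ and $\FF\in\{\FF_2,\QQ\}$, then $H^i(X_K;D_K)=0$ for $2i\ne d$ \cite[Theorem 1.1, Lemmas 4.2 and 4.6]{Choi}.
\item[(F3)] Over any field, $\dim_{D_K}H^i(X_K;D_K)$ is the infimum of $\beta_i(X';\FF)/\deg(X'\to X_K)$ over the finite covers $X'$ of $X_K$ \cite[Section 2]{AOS}.
\end{enumerate}

Put $y_v=1-s_v$, and $y_\sigma=\prod_{v\in\sigma}y_v$ for $\sigma\in K$. For a left $\FF W_K$-module $M$, let $C(K;M)$ be the complex with
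\[C^i(K;M)=\bigoplus_{\sigma\in K,\ |\sigma|=i}y_\sigma M\,e_\sigma\]
and differential $\sum_vy_v\,e_v\wedge{}$. Terms indexed by nonfaces are omitted. We write $H^i(K;M)$ for its cohomology.

The module we need is
\[M_K=\FF W_K\otimes_{\FF\Pi_K}D_K.\]
It is the direct sum of the right $D_K$-lines $w\otimes D_K$ for $w\in W_K/\Pi_K$. For a face $\sigma$, the group $W_\sigma\cong(\mathbb Z/2)^{|\sigma|}$ permutes these lines freely. Hence, in every characteristic,
\begin{equation}\label{eq:dim}
\dim y_\sigma M_K=2^{-|\sigma|}\dim M_K,
\end{equation}
and $y_\sigma M_K$ is the set of elements on which each $s_v$, $v\in\sigma$, acts as $-1$.

It follows that $C(K;M_K)$ is the complex of $W_K$-equivariant cellular cochains of $\Sigma_K$ with values in $M_K$. By Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
H^i(K;M_K)\cong H^i(X_K;D_K).
\end{equation}

\begin{Lemma}\label{lem:restriction}
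Let $\tau\in K$ and $L=\lk\tau$. If $H^i(L;M_L)=0$, then $H^i(L;y_\tau M_K)=0$ and $H^i(\st\tau;M_K)=0$.
\end{Lemma}

\begin{proof}
Put $W'=W_{\st\tau}=W_\tau\times W_L$. The abelianization of $W'$ embeds in that of $W_K$, so $W'\cap\Pi_K=\Pi_L$. By Mackey's formula, $M_K$ is a direct sum of $W'$-modules of the form $\FF W'\otimes_{\FF\Pi_L}(w\otimes D_K)$.

By (F1), conjugation by $w$ extends to $D_K$. Hence $w\otimes D_K\cong D_K$ as left $\FF\Pi_K$-modules. Also by (F1), $D_K$ is a left vector space over $D_L$. Therefore, as a $W'$-module,
\[M_K\cong\FF W_\tau\otimes M',\]
where $M'$ is a direct sum of copies of $M_L$.

Since $y_\tau\FF W_\tau$ is one-dimensional, $y_\tau M_K\cong M'$. This proves the first assertion. For the second, note that
\[C(\st\tau;M_K)\cong\bigotimes_{v\in\tau}\big[\FF\langle s_v\rangle\to y_v\FF\langle s_v\rangle\big]\otimes C(L;M').\]
Each bracket has one-dimensional cohomology, concentrated in degree $0$.
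\end{proof}

\begin{Definition}
Let $1\le k\le d/2$. We say that $K$ has \emph{property $(V_k)$ over $\FF$} if $H^i(\lk\tau;M_{\lk\tau})=0$ for every nonempty face $\tau$ and every $i<\min(k,(d-|\tau|)/2)$.
\end{Definition}

\subsection{Local systems and the empty face}

A \emph{local system} $\cE$ of rank $r$ on $K$ assigns an $r$-dimensional $\FF$-space $\cE_\sigma$ to each nonempty face. It comes with compatible isomorphisms $\cE_\sigma\to\cE_{\sigma'}$ for $\sigma\subseteq\sigma'$. Its cohomology $H^i(K;\cE)$ is computed by the simplicial cochains $\bigoplus_{|\sigma|=i+1}\cE_\sigma$. We denote the dimension of this cohomology by $\beta_i(K;\cE)$.

Define a sheaf $N^\cE$ of $D_K$-spaces by
\[N^\cE_\emptyset=0,\qquad N^\cE_\sigma=\cE_\sigma\otimes y_\sigma M_K\quad(\emptyset\ne\sigma\in K).\]
For $\sigma\subseteq\sigma'$, the structure map is the isomorphism of $\cE$ tensored with multiplication by $y_{\sigma'\setminus\sigma}$.

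\begin{Lemma}\label{lem:empty}
Suppose that $K$ has property $(V_k)$. Then:
\begin{enumerate}
\item[(i)] the sheaf $N^\cE$ satisfies \eqref{eq:hyp};
\item[(ii)] there are $D_K$-linear maps $H^{j-1}(K;\cE)\otimes M_K\to H^j(\emptyset;N^\cE)$ that are bijective for $j<k$ and injective for $j=k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\tau\ne\emptyset$ we have $C(\tau;N^\cE)\cong\cE_\tau\otimes C(\lk\tau;y_\tau M_K)$. So (i) follows from Lemma \ref{lem:restriction}.

For (ii), let $B$ be the total complex of the following double complex. It has a summand $\cE_{\tau\cup\sigma}\otimes y_\sigma M_K$ in degree $|\tau|+|\sigma|$ for each pair $(\tau,\sigma)$ such that $\tau\cup\sigma$ is a nonempty face. The sets $\tau$ and $\sigma$ may overlap. One differential adds a vertex to $\tau$. The other adds a vertex $v$ to $\sigma$ and multiplies by $y_v$. Both use the isomorphisms of $\cE$ and the usual signs.

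First filter $B$ by $|\sigma|$. For $\sigma\ne\emptyset$, the piece is the augmented cochain complex of the cone $\st\sigma$ with constant coefficients, so it is exact. The piece $\sigma=\emptyset$ computes the cohomology of $\cE\otimes M_K$, shifted by one. Thus
\[H^j(B)\cong H^{j-1}(K;\cE)\otimes M_K.\]

Next let $B'$ be the subcomplex spanned by the summands with $\tau\ne\emptyset$. Then $B/B'=C(\emptyset;N^\cE)$. Filter $B'$ by $|\tau|$. The piece of $\tau$ is $\cE_\tau\otimes C(\st\tau;M_K)$, with degrees raised by $|\tau|$. By Lemma \ref{lem:restriction}, its cohomology lies in degrees at least
\[\min\Big(k+|\tau|,\frac{d+|\tau|}{2}\Big)>k.\]
Hence $H^j(B')=0$ for $j\le k$, and (ii) follows from the long exact sequence.
\end{proof}

\subsection{Vanishing on links}

\begin{Lemma}\label{lem:vanishing}
Let $1\le k\le d/2$. The flag complex $K$ has property $(V_k)$ over $\FF$ in each of the following cases:
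\begin{enumerate}
\item[(a)] $K$ is an $\FF_2$-homology manifold and $\FF\in\{\FF_2,\QQ\}$;
\item[(b)] $K$ is an $\FF$-homology manifold and $k\le2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Case (a) follows by applying (F2) and \eqref{eq:shapiro} to the links.

For (b), let $L$ be a flag $\FF$-homology sphere of dimension $m-1$. It suffices to show that $H^0(L;M_L)=0$ when $m\ge1$, and that $H^1(L;M_L)=0$ when $m\ge3$.

If $m\ge1$, then $L$ is not a simplex. So it has two nonadjacent vertices, and $\Pi_L$ contains an element $g\ne1$. Since $g-1$ is invertible in $D_L$, we get $H^0(X_L;D_L)=0$.

We treat $H^1$ by induction on $m$. If $m=3$, then $L$ is a $2$-sphere and $X_L$ is a closed aspherical $3$-manifold. Its fundamental group lies in a right-angled Coxeter group. By \cite[Theorems 2.2 and 5.1]{Agol}, some finite cover of $X_L$ fibers over the circle. The cyclic covers determined by this fibration have unbounded degrees. Their Betti numbers are bounded, by the Wang sequence. Now (F3) and \eqref{eq:shapiro} give $H^1(L;M_L)=0$.

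Let $m\ge4$. By the induction hypothesis $L$ has property $(V_2)$. Apply Lemma \ref{lem:empty}(ii) to $L$, with $k=2$, $j=1$ and the constant local system $\cE=\FF$. Since $L$ is connected, $H^1(\emptyset;N^\cE)$ has the same dimension as $M_L$. This group is the space of $1$-cocycles of $C(L;M_L)$. The space of $1$-coboundaries also has dimension $\dim M_L$, because $H^0(L;M_L)=0$. So every $1$-cocycle is a coboundary.
\end{proof}

\section{Equivariant $\gamma$-numbers of flag manifolds}\label{sec:main}

All our results follow from one inequality.

\begin{Theorem}\label{thm:local}
Let $K$, $\FF$ and $k$ be as in case (a) or (b) of Lemma \ref{lem:vanishing}. For every local system $\cE$ of rank $r$ over $\FF$,
\[r\big(\gamma_k(K)-(-1)^kc_k\big)\ \ge\ c_k\sum_{i=0}^{k-1}(-1)^{k-1-i}\beta_i(K;\cE).\]
\end{Theorem}

\begin{proof}
Put $\mu=\dim M_K$. By \eqref{eq:dim}, we have $\dim N^\cE_\sigma=r\mu\,2^{-|\sigma|}$ for every nonempty face $\sigma$. Comparing \eqref{eq:gamma} with \eqref{eq:gammaN} gives
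\[\gamma_k(N^\cE)=r\mu\big(\gamma_k(K)-(-1)^kc_k\big).\]
By Lemmas \ref{lem:vanishing} and \ref{lem:empty}(i), Theorem \ref{thm:sheaf} applies to $N^\cE$. By Lemma \ref{lem:empty}(ii),
\[\sum_{j=0}^k(-1)^{k-j}\dim H^j(\emptyset;N^\cE)\ \ge\ \mu\sum_{i=0}^{k-1}(-1)^{k-1-i}\beta_i(K;\cE).\]
Combine these statements and divide by $\mu$.
\end{proof}

\begin{Corollary}\label{cor:betti}
Theorem \ref{thm:A} holds, and hence so does Conjecture \ref{conj}.
\end{Corollary}

\begin{proof}
Betti numbers depend only on the characteristic, so we may assume that $\FF$ is a prime field. Take $\cE=\FF$ in Theorem \ref{thm:local} and substitute $\beta_0=\tilde\beta_0+1$. The extra term $(-1)^{k-1}c_k$ on the right cancels the term $-(-1)^kc_k$ on the left.
\end{proof}

\begin{Theorem}\label{thm:effective}
Let $K$ be a flag $\FF_2$-homology manifold of dimension $d-1$, and let $\widetilde K\to K$ be a regular covering with finite deck group $G$. For $1\le k\le d/2$, the virtual character
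\[\psi_k=\bg_k(\widetilde K)-c_k\sum_{i=0}^{k-1}(-1)^{k-1-i}\,[\widetilde H_i(\widetilde K;\QQ)]\]
is effective.
\end{Theorem}

\begin{proof}
We sum over the $G$-orbits of faces of $\widetilde K$. The empty face has stabilizer $G$ and contributes a multiple of the trivial character $1$. Every other face has trivial stabilizer, so its orbit contributes a multiple of the regular character $\chi_{\mathrm{reg}}$. Thus
\begin{equation}\label{eq:orbits}
\bg_k(\widetilde K)=(-1)^kc_k\cdot1+\big(\gamma_k(K)-(-1)^kc_k\big)\chi_{\mathrm{reg}}.
\end{equation}

Let $E$ be a $\QQ G$-module of dimension $r$, with character $\chi_E$. It defines a local system $\cE$ on $K$ for which $H^i(K;\cE)\cong\Hom_G(H_i(\widetilde K;\QQ),E)$. Hence the inner product of $[\widetilde H_i(\widetilde K;\QQ)]$ with $\chi_E$ is $\beta_i(K;\cE)$ for $i>0$, and it is $\beta_0(K;\cE)-\dim E^G$ for $i=0$.

When we pair $\psi_k$ with $\chi_E$ and use \eqref{eq:orbits}, the two terms involving $\dim E^G$ cancel. What remains is
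\[\langle\psi_k,\chi_E\rangle=r\big(\gamma_k(K)-(-1)^kc_k\big)-c_k\sum_{i=0}^{k-1}(-1)^{k-1-i}\beta_i(K;\cE).\]
This is nonnegative by Theorem \ref{thm:local}.

Finally, $\psi_k$ is rational-valued, so Galois conjugate irreducible characters have equal multiplicities in it. A positive multiple of the sum over any Galois orbit is the character of a $\QQ G$-module. Therefore all multiplicities are nonnegative.
\end{proof}

The next consequence uses a representation with no invariants.

\begin{Corollary}\label{cor:free}
Let $K$ be a flag triangulation of a closed connected manifold of dimension $d-1\ge3$. Suppose that $\pi_1(K)=\pi^{(1)}*\cdots*\pi^{(n)}$, where $n\ge1$ and each factor has a nontrivial finite quotient. Then
\[\gamma_2(K)\ge2d(d-2)\,n.\]
In particular, a flag triangulation of a connected sum of $n$ closed $3$-manifolds, none of them $S^3$, has $\gamma_2\ge16n$.
\end{Corollary}

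\begin{proof}
For each $j$, choose a nontrivial irreducible rational representation $E_j$ of a finite quotient of $\pi^{(j)}$. Let $\pi_1(K)$ act on $E=E_1\otimes\cdots\otimes E_n$, with $\pi^{(j)}$ acting on the $j$-th factor. Put $r=\dim E$, and let $\cE$ be the corresponding local system.

No $\pi^{(j)}$ fixes a nonzero vector of $E$. Hence $\beta_0(K;\cE)=0$, and the $1$-coboundaries of each $\pi^{(j)}$ form a space of dimension $r$. A $1$-cocycle of a free product is an arbitrary tuple of $1$-cocycles of its factors. So the $1$-cocycles of $\pi_1(K)$ form a space of dimension at least $nr$, which gives $\beta_1(K;\cE)\ge(n-1)r$.

Theorem \ref{thm:local} with $k=2$ and $\FF=\QQ$ now yields $\gamma_2(K)-c_2\ge c_2(n-1)$.

For the last assertion, recall that a closed connected $3$-manifold other than $S^3$ has a nontrivial, residually finite fundamental group. This is a consequence of geometrization; see \cite{AFW}.
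\end{proof}

For example, a connected sum of $n$ Poincar\'e homology spheres has $\beta_1=0$ over every field. Conjecture \ref{conj} predicts only $\gamma_2\ge0$ for it, whereas Corollary \ref{cor:free} gives $\gamma_2\ge16n$.

\section{An example}\label{sec:example}

We show that the constants $c_k$ cannot be changed in any dimension. Let $d\ge4$ and $n\ge4$. Let $O$ be the boundary of the $(d-1)$-dimensional cross-polytope, with its $2(d-1)$ vertices linearly ordered.

Let $K_n$ be the staircase triangulation of the product of $O$ with an $n$-cycle. Its vertices are the pairs $(v,i)$ with $v\in O$ and $i\in\mathbb Z/n$. Its faces are the sets
\[(A\times\{i\})\cup(A'\times\{i+1\}),\]
where $A\cup A'\in O$ and $a\le a'$ for all $a\in A$ and $a'\in A'$. Since $n\ge4$, every clique lies in two consecutive levels. Since $O$ is flag, every such clique is a face. So $K_n$ is a flag triangulation of $S^{d-2}\times S^1$.

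Each nonempty face can be written in exactly one way with $A'\ne\emptyset$. It is then determined by four choices:
\begin{itemize}
\item the level $i$;
\item the vertex $v=\min A'$;
\item the face $(A\cup A')\setminus v$ of $\lk_Ov$;
\item whether or not $v\in A$.
\end{itemize}
The link $\lk_O v$ is the boundary of a $(d-2)$-dimensional cross-polytope. With $\omega=t/(1-t)$ we therefore get
\[\sum_{\sigma\in K_n}\omega^{|\sigma|}=1+2n(d-1)\,\omega(1+\omega)(1+2\omega)^{d-2}.\]
Multiplying by $\big((1-t)/(1+t)\big)^d$ gives
\[\sum_{k\ge0}\gamma_k(K_n)\,x^k=(1-4x)^{d/2}+2n(d-1)\,x.\]
Thus $\gamma_k(K_n)=(-1)^kc_k$ for $k\ge2$. The only nonzero reduced Betti number of $K_n$ in degrees below $d/2$ is $\tilde\beta_1=1$. Hence Theorem \ref{thm:A} is an equality for all $2\le k\le d/2$.

The covering $K_{qn}\to K_n$ has deck group $\mathbb Z/q$, which acts trivially on $H_1$. By \eqref{eq:orbits}, $\bg_k(K_{qn})=(-1)^kc_k\cdot1$ for $k\ge2$. So the character $\psi_k$ of Theorem \ref{thm:effective} is zero for all $2\le k\le d/2$.

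Finally, Theorem \ref{thm:B} does not extend to arbitrary free actions on a flag manifold. Let $\mathbb Z/2$ act antipodally on the boundary of the $d$-dimensional cross-polytope, where $d\ge4$. This sphere has $\gamma_2=0$ and no reduced homology in degrees $0$ and $1$. The sign character occurs in $\bg_2$ with multiplicity $-c_2/2<0$. Here the quotient is not a simplicial complex.

\end{document}
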